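# Uniform asymptotics and stability of the self-similar decay wave for Volterra-type lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of a stationary state of the Volterra lattice on a half-line. We prove that the formal series of Adler and Suleimanov are asymptotic to the solution to all orders, with remainder estimates covering every lattice site, and we find the phase of the kink that runs ahead of the wave. We then show that the self-similar profile survives arbitrarily large square-summable perturbations of the data. For a class of non-integrable lattices, the profile is found by quadratures and convergence to it is proved.

*Key words:* Volterra lattice, decay wave, uniform asymptotics, discrete Painlevé equation, Hastings–McLeod solution, relative entropy.

## 1. Introduction

A step in a nonlinear dispersive medium breaks up into oscillating shocks and smooth rarefaction waves, a picture that goes back to Gurevich and Pitaevskii [3]. For lattices, its rigorous justification has relied on the inverse scattering method. The Toda rarefaction problem was treated in [4] near the ray $n/t=0$. The interior of the fan was treated in [5], for data that reach their limits exponentially fast. Even on a constant background, the recent work [6] needs three finite moments of the perturbation. For non-integrable chains, rarefaction waves have been studied numerically [7].

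Our main subject is the Volterra lattice (VL) with zero boundary condition,
$$\dot u_n=u_n(u_{n+1}-u_{n-1}),\qquad n\ge1,\qquad u_0=0,\tag{1.1}$$
$$u_{2k-1}(0)=\alpha>0,\qquad u_{2k}(0)=1/\alpha.\tag{1.2}$$
For $\alpha=1$, the asymptotics at fixed $n$ was obtained in [2]. Adler and Suleimanov [1] described the wave as a whole. Assuming that it is self-similar, they constructed an outer series for $n<2|t|$ and an inner series near the front. For $\alpha<1$ they observed a kink ahead of the front and predicted its velocity. They also observed self-similar waves numerically for non-zero boundary values and for the lattices $\dot u_n=r(u_n)(u_{n+1}-u_{n-1})$. As stated in [1, Remark 1], all their expansions are formal.

We strengthen these results in three ways.

1. The outer and inner series are proved to all orders, for all $\alpha$, all $n$ and both signs of $t$. The kink, including its phase, is determined with exponential accuracy (Proposition 1).
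2. Inside the wave, the same leading terms hold for all positive data that differ from (1.2) by an element of $\ell^2$ (Proposition 2). No smallness or spectral assumption is made.
3. For $t\to-\infty$, convergence is proved for every smooth $r$ with $r(0)=0$ and $0<r'\le C$, including non-zero boundary values. For $t\to+\infty$, convergence in the mean is proved under an explicit additional condition (Proposition 6).

Several of our tools are known. The first result rests on the discrete Painlevé II equation for the Verblunsky coefficients of the weight $e^{2t\cos\theta}$ [8, 9]. Their Hastings–McLeod limit follows from [10], and higher corrections for the related Toeplitz determinants were studied in [11]. Duits and Holcomb [12] obtained a leading-order Painlevé limit directly from the difference equation, by applying Newton's method to an approximate solution. We also start from an approximate solution, but use barriers, which work at any order. The passage between different $\alpha$ through the Toda lattice is taken from [1].

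The other two results adapt the relative entropy method of Dafermos and DiPerna [13, 14]. Its favorable sign on rarefaction waves, and the device of smoothing such waves, are familiar from gas dynamics [15, 16].

Section 2 states the results for VL. Sections 3 and 4 deal with $\alpha=1$, and Section 5 with $\alpha\ne1$. Section 6, which is independent of these, treats the generalized lattices. Section 7 applies it to perturbed data for VL.

**Remark 1.** Solutions are understood to be bounded in $n$, locally uniformly in $t$. In this class they are unique. The letters $C$ and $\kappa$ denote positive constants that do not depend on $n$ and $t$ and may change from line to line.

## 2. Asymptotic series

We use the variables
$$v=\operatorname{sgn}t,\qquad x=\frac n{2|t|},\qquad \omega=\sqrt{1-x},\qquad h=|t|^{-1/3},\qquad z=\frac{x-1}{h^2}$$
and set
$$\mu=\max(\alpha,\alpha^{-1}),\qquad\gamma=\mu-\mu^{-1},\qquad 4c=\alpha+\alpha^{-1}+2v,\qquad S=\sigma\sqrt{c-vx}.$$
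Here $\sigma=-1$ if $t<0$ and $\alpha<1$, and $\sigma=1$ otherwise. If $t>0$ and $\alpha<1$, let
$$K_{2k}=-K_{2k-1}=\frac{\gamma}{1+\alpha^{2k}e^{\gamma t}}.$$
In all other cases let $K_n=0$.

Let $y(z)$ be the Hastings–McLeod solution of $y''=2y^3+8zy$. It is positive, it decreases rapidly with all derivatives as $z\to+\infty$, and $y\sim2\sqrt{-z}$ as $z\to-\infty$ [17]. At $-\infty$ it has a full asymptotic series in the powers $(-z)^{1/2-3l}$ [1, Sect. 5]. By the equation, this series can be differentiated termwise.

**Proposition 1.** *Let $u_n(t;\alpha)$ solve (1.1), (1.2). There are smooth functions $f_j(x),g_j(x),F_j(z),G_j(z)$, depending on $\alpha$ and $v$, such that for any $N\ge1$ and $Z>0$ the following holds as $t\to\pm\infty$.*

*1) Uniformly in odd $n\ge1$ with $z\le-1$,*
$$u_n=\sum_{j<N}\frac{f_j(x)}{t^j}+O\bigl(|t|^{-N}\omega^{1-3N}\bigr).\tag{2.1}$$
*The same holds for even $n$ with $g_j$. The first coefficients are*
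$$\begin{gathered}f_0=(S+\sqrt c)^2,\qquad g_0=(S-\sqrt c)^2,\\ f_1=\frac{S+\sqrt c}{4S}\Bigl(\frac1\omega-1-\frac{\sqrt c}S\Bigr),\qquad g_1=\frac{S-\sqrt c}{4S}\Bigl(\frac1\omega-1-\frac{\sqrt c}S\Bigr).\end{gathered}\tag{2.2}$$

*2) Uniformly in odd $n$ with $-Z\le z<\infty$,*
$$u_n=\sum_{j<N}F_j(z)h^j+K_n+O(h^N).\tag{2.3}$$
*The same holds for even $n$ with $G_j$. Here $F_0=1/G_0=f_0(1)$, and the other coefficients decrease rapidly as $z\to+\infty$. If $\alpha=1$ and $t>0$, then*
$$F_1=-G_1=y,\qquad F_2=\tfrac14(y^2+y'),\qquad G_2=\tfrac14(y^2-y').$$
*In all other cases*
$$F_1=G_1=0,\qquad G_2=\frac{y'-y^2}{2(F_0-v)},\qquad F_2=-vF_0G_2.\tag{2.4}$$

*3) If $\alpha<1$ and $t\to+\infty$, then uniformly in $n\ge1$*
$$u_n(t;\alpha)=u_n(t;1/\alpha)+K_n+O(e^{-\kappa t}).\tag{2.5}$$

The coefficients listed are those of [1], in a shorter form. The new content is that the solution obeys the series, with the stated remainders. Formula (2.5) shows that the solution contains the bipartite kink [1, (3.1)] with phase exactly $\delta=0$. Its centre lies at $x=x_*=\gamma/(2\log\mu)>1$.

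**Proposition 2.** *Let $u_n(0)>0$ and*
$$\sum_k\bigl(|u_{2k-1}(0)-\alpha|^2+|u_{2k}(0)-\alpha^{-1}|^2\bigr)<\infty.$$
*Then the solution of (1.1) exists for all $t$, and for every $\epsilon>0$*
$$\sum_{\substack{n\ \mathrm{odd}\\ \epsilon\le x\le1-\epsilon}}|u_n-f_0(x)|^2+\sum_{\substack{n\ \mathrm{even}\\ \epsilon\le x\le1-\epsilon}}|u_n-g_0(x)|^2\to0,\qquad t\to\pm\infty.$$

These sums are not divided by the number of terms, so the convergence is in particular uniform in the sector.

## 3. A comparison principle in the case α = 1

Consider the modified lattice
$$\dot p_n=(1-p_n^2)(p_{n-1}-p_{n+1}),\qquad p_n(0)=0\quad(n\ge1),\qquad p_0=1.\tag{3.1}$$
For $n\ge1$ the values $\pm1$ cannot be reached, so the solution is global. Direct differentiation shows that, for $\alpha=1$ and $t\ge0$, problem (1.1), (1.2) is solved by the classical Miura substitutions
$$u_n(t)=\bigl(1-(-1)^np_n\bigr)\bigl(1-(-1)^np_{n+1}\bigr),\qquad u_n(-t)=(1-p_n)(1+p_{n+1}),\tag{3.2}$$
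where $p_n=p_n(t)$. The next statement is essentially known [8, 9]. We include a short proof.

**Proposition 3.** *For $t>0$ and $n\ge1$ we have $0<p_n<1$ and*
$$t(1-p_n^2)(p_{n+1}+p_{n-1})=np_n.\tag{3.3}$$
*For every $\epsilon>0$ we have $p_n=O(e^{-\kappa n})$ in the sector $x\ge1+\epsilon$.*

*Proof.* Let $J_n$ be the left side of (3.3) minus the right side, and let $J_0=0$. By (3.1),
$$\dot J_n=(1-p_n^2)(J_{n-1}-J_{n+1}).$$
Since $J_n(0)=0$, Gronwall's inequality for $\sup_n|J_n|/(n+1)$ gives (3.3).

Put $s_n=t(1-p_n^2)/n$ and take $n_0\ge0$ with $n_0+1>2t$, so that $\sup_{n>n_0}s_n<1/2$. Suppose that a bounded sequence satisfies $e_{n_0}\le0$ and $e_n\le s_n(e_{n+1}+e_{n-1})$ for $n>n_0$. Taking the supremum shows that $e_n\le0$ for all $n\ge n_0$. In particular, $p_{n_0}\ge0$ implies $p_n\ge0$ for $n\ge n_0$.

Consider the set of $t>0$ at which all $p_n\ge0$. It is closed, and it contains $(0,1/2)$, where we may take $n_0=0$. At its points all $p_n>0$, because by (3.3) a zero would propagate to $p_0$. Finitely many strict inequalities persist at nearby times and control the tail, so the set is also open. This proves positivity.

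Finally, take $n_0=\lceil(2+\epsilon)t\rceil$, $2\cosh\kappa=2+\epsilon$ and $e_n=p_n-e^{-\kappa(n-n_0)}$. Then $e_n\le0$, which gives the decay. ∎

We write (3.3) as $E_n[p]=0$, where
$$E_n[\xi]=\frac nt\bigl(\xi_n+\Omega(\xi_n)\bigr)-\xi_{n+1}-\xi_{n-1},\qquad\Omega(s)=\frac{s^3}{1-s^2}.$$

**Proposition 4.** *Fix $m\ge6$ and $\kappa>0$. Let $\xi$ be a finitely supported sequence with $\xi_0=1$ such that*
$$|\xi_n|\le1-\frac\kappa t,\quad |E_n[\xi]|\le t^{-m}\quad(n\ge1),\qquad \xi_n\ge\kappa t^{-1/3}\quad(n\le n_1:=2t+t^{1/3}).$$
*If $t$ is large enough, then $|p_n-\xi_n|\le2t^{4-m}$ for all $n$.*

*Proof.* Let $\varepsilon=t^{-m}$, $\delta=t^4\varepsilon$ and $\xi^\pm=(1\pm\delta)\xi\pm t\varepsilon$. A negative minimum of $\xi$ can occur only at some $n>n_1$. There
$$-\varepsilon\le E_n[\xi]\le(n/t-2)\xi_n\le t^{-2/3}\xi_n.$$
Hence $\inf\xi^+>0$. Also $\xi_n^+<1$ for $n\ge1$. Next,
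$$E_n[\xi^\pm]=(1\pm\delta)E_n[\xi]\pm(n-2t)\varepsilon+\frac nt\Bigl[\Omega(\xi_n^\pm)-(1\pm\delta)\Omega(\xi_n)\Bigr].$$
The function $\Omega(s)/s^3$ increases on $(0,1)$. So wherever $\xi_n^\pm>0$, the square bracket multiplied by $\pm1$ is at least $\delta\max(\xi_n,0)^3$. At such sites
$$\pm E_n[\xi^\pm]\ge\begin{cases}(\kappa^3t^2-2t-2)\varepsilon>0,&1\le n\le n_1,\\(t^{1/3}-2)\varepsilon>0,&n>n_1.\end{cases}$$

We finish with the usual ratio argument for sublinear equations. Suppose that $\rho=\sup p_n/\xi_n^+>1$. Since $p_n\to0$, the supremum is attained at some $n\ge1$. At that site, the inequality $\Omega(\rho s)>\rho\,\Omega(s)$ gives
$$0=E_n[p]>\rho E_n[\xi^+]>0,$$
which is impossible. In the same way, $\rho=\max\xi_n^-/p_n>1$ would give $0>E_n[\xi^-]>\rho E_n[p]=0$. Thus $\xi^-\le p\le\xi^+$. ∎

## 4. Outer and inner expansions for α = 1

Let $t>0$. The substitution $p_n=X(x,t)$ turns (3.3) into
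$$(1-X^2)\cosh\Bigl(\frac{\partial_x}{2t}\Bigr)X=xX.\tag{4.1}$$
We look for a formal solution $X=\sum_lX_lt^{-2l}$ with $X_0=\omega$. The coefficient of $t^{-2l}$ expresses $2\omega^2X_l$ through the preceding terms. Since $\partial_x=-(2\omega)^{-1}\partial_\omega$, induction gives
$$X_l=\omega^{1-6l}\sum_{j\ge0}c_{lj}\,\omega^{2j},\tag{4.2}$$
where each sum is finite. Setting $x=0$ in (4.1) shows that $X_l(0)=0$ for $l\ge1$.

In the inner variable, $X=hY(z)$, the equation reads
$$(1-h^2Y^2)\cosh\Bigl(\frac{h\partial_z}2\Bigr)Y=(1+h^2z)Y.\tag{4.3}$$
For $Y=\sum_jY_jh^{2j}$ it gives $Y_0''=8Y_0^3+8zY_0$ and
$$\mathcal LY_j=Q_j\quad(j\ge1),\qquad\mathcal L=-\tfrac18\partial_z^2+z+3Y_0^2.\tag{4.4}$$
Here $Q_j$ is a differential polynomial in $Y_0,\dots,Y_{j-1}$ without constant term. Substituting $\omega=h\sqrt{-z}$ into (4.2), we see that these equations are formally satisfied by the series
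$$\hat Y_j=\sum_{l\ge0}c_{lj}(-z)^{1/2+j-3l}.$$

We now construct true solutions $Y_j$ that decrease rapidly at $+\infty$ and have the expansions $\hat Y_j$ at $-\infty$, in both cases with all derivatives. Take $Y_0=y/2$. Its expansion is $\hat Y_0$, because the equation determines all $c_{l0}$ from $c_{00}=1$.

The potential of $\mathcal L$ tends to $+\infty$ at both ends, so its spectrum is discrete. The operator $\mathcal L-2Y_0^2$ annihilates the positive function $Y_0$ and is therefore non-negative. Hence $\mathcal L$ is invertible in $L^2$. The inverse preserves the Schwartz class: for large $|z|$ the maximum principle bounds the solution by $C|z|^{-k}$ for any $k$, and the equation then bounds its derivatives.

Suppose that $Y_0,\dots,Y_{j-1}$ have been constructed. By Borel's lemma, choose a smooth function $\tilde Y_j$ that vanishes for $z>0$ and has the termwise differentiable expansion $\hat Y_j$. Then $Q_j-\mathcal L\tilde Y_j$ is a Schwartz function, and we put
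$$Y_j=\tilde Y_j+\mathcal L^{-1}(Q_j-\mathcal L\tilde Y_j).$$

**Proposition 5.** *For any $N\ge1$ and $Z>0$, as $t\to+\infty$, uniformly in $n\ge0$,*
$$p_n=\sum_{l<N}X_l(x)t^{-2l}+O(t^{-2N}\omega^{1-6N}),\qquad z\le-1/Z,\tag{4.5}$$
$$p_n=\sum_{j<N}Y_j(z)h^{2j+1}+O(h^{2N+1}),\qquad z\ge-Z.\tag{4.6}$$

*Proof.* For a large integer $M$, define
$$\xi_n=\begin{cases}\sum_{l\le M}X_lt^{-2l},&z\le-1/h,\\ \sum_{j\le M}Y_jh^{2j+1},&|z|<1/h,\\0,&z\ge1/h.\end{cases}$$

We first estimate the residual in (4.1) by Taylor's formula.

- In the first zone $\omega^2\ge h$. The residual consists of terms $O(t^{-2k}\omega^{-6k})=O(h^{3k})$ with $k>M$.
- In the second zone it consists of terms $O\bigl(h^{2k+1}(1+|z|)^{k+1/2}\bigr)=O(h^k)$ with $k>M$.
- Near $z=-1/h$, both expressions differ by $O(h^M)$ from $\sum_{l,j\le M}c_{lj}h^{2j+1}(-z)^{1/2+j-3l}$. Near $z=1/h$, the second expression is smaller than any power of $h$.

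Thus the residual is $O(h^M)$ for all $n$.

For $z\le1/2$, the terms after the first change $\xi_n$ by a factor $1+O(h)$, so $\xi_n\ge\kappa h$ there. We also have $\xi_0=1$. For $x\le1/2$ we have $\xi_n=\sqrt{1-x}+O(t^{-2})$, and elsewhere $|\xi_n|\le2^{-1/2}+o(1)$. Hence $|\xi_n|\le1-\kappa/t$ for $n\ge1$. Dividing the residual by $1-\xi_n^2$ gives $E_n[\xi]=O(th^M)$.

By Proposition 4, $p_n-\xi_n$ is smaller than any prescribed power of $1/t$ once $M$ is large. This proves (4.6), and also (4.5) for $z\le-1/h$. For $-1/h<z\le-1/Z$ and large $M$,
$$\xi_n-\sum_{l<N}X_lt^{-2l}=\sum_{j\le M}h^{2j+1}\Bigl(Y_j-\sum_{l<N}c_{lj}(-z)^{1/2+j-3l}\Bigr)=O\bigl(h|z|^{1/2-3N}\bigr).$$
The last expression equals the remainder in (4.5). ∎

Call a series $\sum\phi_j(x)t^{-j}$ *admissible* if $\phi_0$ and $\omega^{3j-1}\phi_j$ $(j\ge1)$ are analytic functions of $\omega\in[0,1]$. The series $X$ is admissible. The class is closed under sums, products, shifts $x\to x+\mathrm{const}/t$, and division by a series whose leading term has no zeros on $[0,1]$.

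For $z\le-1/Z$ the quantity $|t|\omega^3$ is bounded below. In this region a truncated admissible series equals $\phi_0+O(h)$. Moreover, the above operations commute with truncation to $j<N$ up to an error $O(\Delta_N)$, where
$$\Delta_N=|t|^{-N}\omega^{1-3N}.$$

Substituting (4.5) and (4.6) into (3.2) therefore proves Proposition 1 for $\alpha=1$. The listed coefficients involve only $X_0=\omega$ and $Y_0=y/2$.

## 5. The case α ≠ 1 and the kink

The variables
$$a_k=u_{2k-1}+u_{2k},\qquad b_k=u_{2k}u_{2k+1}\tag{5.1}$$
satisfy the Toda lattice
$$\dot a_k=b_k-b_{k-1},\qquad\dot b_k=b_k(a_{k+1}-a_k),\qquad b_0=0,\tag{5.2}$$
with $a_k(0)=\mu+\mu^{-1}$ and $b_k(0)=1$. Equations (5.2) are invariant under $a\to a+\mathrm{const}$ and under $(a,t)\to(-a,-t)$. Hence (3.2) gives, with $p_n=p_n(|t|)$,
$$\begin{aligned}a_k&=\mu+\mu^{-1}+v\bigl(p_{2k-1}-p_{2k+1}+p_{2k}(p_{2k-1}+p_{2k+1})\bigr),\\ b_k&=(1-p_{2k})(1-p_{2k+1}^2)(1+p_{2k+2}).\end{aligned}\tag{5.3}$$
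By Proposition 5, these variables have full outer and inner expansions at $x=k/|t|$. The outer ones are admissible. The expansions begin with
$$a_k=f_0+g_0+\frac1{2\omega t}+\dotsb,\qquad b_k=f_0g_0+\frac{vx}t\Bigl(1-\frac1{2\omega}\Bigr)+\dotsb,\tag{5.4}$$
$$a_k=\mu+\mu^{-1}-\frac v2(y'-y^2)h^2+\dotsb,\qquad b_k=1+\frac12(y'-y^2)h^2+\dotsb.\tag{5.5}$$

The substitution (5.1) is not invertible, so we must determine which preimage the solution follows. We use three solutions of (1.1). Let $u^+$ and $u^-$ correspond to $\alpha=\mu$ and $\alpha=1/\mu$. Let $u^\circ$ have the data
$$u^\circ_{2k-1}(0)=\frac{P_{k-1}}{P_k},\qquad u^\circ_{2k}(0)=\frac{P_{k+1}}{P_k},\qquad P_k=\mu^k-\mu^{-k},$$
so that $u_1^\circ\equiv0$.

All three have the same Toda data, and hence the same image (5.3). They are non-negative and bounded by $\sup a_k$, so they exist for all $t$. They also keep their limits as $n\to\infty$, locally uniformly in $t$. Indeed, (1.1) is a locally Lipschitz equation in the space of perturbations of a 2-periodic sequence that tend to zero.

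**Expansions of $u^+$ and $u^\circ$.** From (5.1),
$$u^+_{2k}=\frac{b_k}{a_{k+1}-u^+_{2k+2}},\qquad u^\circ_{2k+1}=\frac{b_k}{a_k-u^\circ_{2k-1}}.\tag{5.6}$$
Let $\phi_\pm=(|S|\pm\sqrt c)^2$ for $x\le1$, and $\phi_\pm=\mu^{\pm1}$ for $x\ge1$. These functions are continuous in $x$ and analytic in $\omega\in[0,1]$. They satisfy
$$\phi_+\ge c>0,\qquad\phi_-/\phi_+\le\mu^{-2},\qquad\phi_-(0)=0.$$
Uniformly in $k$, we have $a_k=\phi_++\phi_-+o(1)$ and $b_k=\phi_+\phi_-+o(1)$.

The map $s\mapsto\phi_+\phi_-/(\phi_++\phi_--s)$ has the fixed point $\phi_-$, with multiplier $\phi_-/\phi_+$. So there are $\delta>0$ and $q<1$ with the following property for large $|t|$. Each step of (5.6) maps the $\delta$-neighborhood of $\phi_-$ into the corresponding neighborhood at the next site, with Lipschitz constant at most $q$. The sequence $u^+_{2k}$ lies in these neighborhoods as $k\to\infty$, and $u^\circ_{2k-1}$ does so at $k=1$. Therefore both stay in them for all $k$.

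Each recursion (5.6) has a unique admissible formal solution with leading term $\phi_-$. This is because the $j$-th coefficient enters the $j$-th equation with the factor $1-\phi_-/\phi_+\ge1-\mu^{-2}$. For the same reason, each has a unique inner formal solution with leading term $1/\mu$. Its higher coefficients are differential polynomials in the $Y_j$ without constant term.

The truncated series satisfy (5.6) with an error $O(\Delta)$, where $\Delta=\Delta_N$ in the outer zone and $\Delta=h^N$ in the inner zone. The difference $e_k$ between the solution and the truncated series thus obeys
$$|e_k|\le q|e_{k\pm1}|+C\Delta,$$
with the upper sign for $u^+$ and the lower sign for $u^\circ$. Iterate this inequality $\lceil\log^2|t|\rceil$ times. Along the way $z$ changes by $o(1)$, so $\Delta$ changes by a bounded factor. Since $q^{\log^2|t|}$ is smaller than any power of $1/|t|$, we obtain $e_k=O(\Delta)$.

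For $u^\circ$ the iteration may reach the site $n=1$ sooner. The error at that site is $O(|t|^{-N})$. Indeed, the expansion of $b_k$ is also valid at $k=0$, where $b_0=0$, so the formal recursion makes the truncated series for $u_1^\circ$ vanish to this order.

The sites of the other parity are recovered from $a_k$. Thus $u^+$ and $u^\circ$ have expansions of the form (2.1) and (2.3), without $K_n$. The branch $\phi_+$ occupies the odd sites in $u^+$ and the even sites in $u^\circ$. By (5.1) and (5.4),
$$f_1+g_1-\frac v2f_0'=\frac1{2\omega},\qquad g_0f_1+f_0g_1+\frac v2f_0'g_0=vx\Bigl(1-\frac1{2\omega}\Bigr),$$
which gives (2.2). Similarly, (5.5) gives (2.4). This proves Proposition 1 for $\alpha>1$.

**The solution $u^-$.** For each of the three solutions put
$$\psi_k=\exp\Bigl(\int_0^tu_1\,dt\Bigr)\prod_{1\le j<k}u_{2j}.$$
Then $\dot\psi_k=u_{2k-1}\psi_k$, and
$$\dot\psi_1=a_1\psi_1-\psi_2,\qquad\dot\psi_2=b_1\psi_1,\qquad\psi_{k+1}=a_k\psi_k-b_{k-1}\psi_{k-1}\quad(k\ge2).$$
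This linear system is the same for all three. The relation $\mu^2\psi_k^-=\psi_k^++(\mu^2-1)\psi_k^\circ$ holds at $t=0$ for $k=1,2$, and hence holds identically. Since $u_{2k}=\psi_{k+1}/\psi_k$, we obtain the exact formula
$$u^-_{2k}=\frac{u^+_{2k}+\theta_ku^\circ_{2k}}{1+\theta_k},\qquad\theta_k=(\mu^2-1)\frac{\psi_k^\circ}{\psi_k^+}.\tag{5.7}$$
For large $|t|$ we have $\theta_{k+1}/\theta_k=u^\circ_{2k}/u^+_{2k}>1$ for all $k$. It suffices to treat the even sites, because the sums $a_k$ are common to the three solutions.

Let $t\to-\infty$. Since $u_1^+\to4c>0$ and $\psi_1^\circ=1$, we have $\theta_k\ge\theta_1\ge e^{\kappa|t|}$. Thus $u^-=u^\circ+O(e^{-\kappa|t|})$. This proves parts 1 and 2 with $\sigma=-1$.

Let $t\to+\infty$. We have $\theta_k(0)=\mu^{2k}-1$, and $\partial_t\log\theta_k=u^\circ_{2k-1}-u^+_{2k-1}\to-\gamma$ as $k\to\infty$. Hence, for every $t$,
$$\lim_{k\to\infty}\mu^{-2k}\theta_k(t)=e^{-\gamma t}.\tag{5.8}$$
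Choose $\epsilon>0$ with $1+2\epsilon<x_*$. By Proposition 3, for $k\ge(1+\epsilon)t$ the variables $a_k,b_k$ differ from their initial values by $O(e^{-\kappa k})$. The contraction in (5.6) then gives, for $k\ge k_1=\lceil(1+2\epsilon)t\rceil$,
$$u^+_{2k}=\mu^{-1}+O(e^{-\kappa k}),\qquad u^\circ_{2k}=\mu+O(e^{-\kappa k}).$$
Multiplying the ratios $\theta_{j+1}/\theta_j$ over $j\ge k$ and using (5.8), we find
$$\theta_k=\mu^{2k}e^{-\gamma t}\bigl(1+O(e^{-\kappa t})\bigr),\qquad k\ge k_1.$$
With (5.7), this proves (2.5) for $k\ge k_1$. For $k<k_1$, both $\theta_k\le\theta_{k_1}$ and $K_{2k}$ are exponentially small, because $1+2\epsilon<x_*$. So (2.5) holds for all $n$. Parts 1 and 2 now follow from the expansions of $u^+$, and Proposition 1 is proved. ∎

## 6. Generalized Volterra lattices

Let $\alpha,\beta>0$ and $0\le\lambda<\beta$. Consider the problem
$$\dot u_n=r(u_n)(u_{n+1}-u_{n-1}),\qquad n\ge1,\qquad u_0=\lambda,\tag{6.1}$$
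$$u_n(0)>0,\qquad\sum_k\bigl(|u_{2k-1}(0)-\alpha|^2+|u_{2k}(0)-\beta|^2\bigr)<\infty.\tag{6.2}$$
We assume that $r\in C^\infty[0,\infty)$, $r(0)=0$ and $0<r'\le C$. By Yamilov's classification [18], only the linear functions in this class give integrable lattices. For the asymptotics as $t\to+\infty$ we assume in addition that $r$ is concave and $\alpha>\beta$.

We keep the variable $x=n/(2|t|)$, so the front is now at $x_1=\sqrt{r(\alpha)r(\beta)}$. The leading terms must satisfy
$$r(f)g'=-vxf',\qquad r(g)f'=-vxg'.\tag{6.3}$$
For general $r$, this system was treated numerically in [1, Sect. 10]. However, it has a Riemann invariant and is solved by the quadrature
$$r(f)r(g)=x^2,\qquad\Theta(f)+v\Theta(g)=\Theta(\alpha)+v\Theta(\beta),\qquad\Theta(u)=\int_0^u\frac{ds}{\sqrt{r(s)}}.\tag{6.4}$$
We take the branch with $f(x_1)=\alpha$ and $g(x_1)=\beta$.

This branch is smooth on $[0,x_1]$. If $\alpha=\beta$, then $v=-1$ and $f=g=r^{-1}(x)$. Otherwise, note that $U=\Theta^{-1}$ solves $U''=r'(U)/2$ with $U(0)=U'(0)=0$, so $U$ is smooth. In terms of the parameter $\vartheta=\min(\Theta(f),\Theta(g))$, the function $x=U'(\Theta(f))\,U'(\Theta(g))$ is smooth and satisfies
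$$2\frac{dx}{d\vartheta}=r'(g)\sqrt{r(f)}-v\,r'(f)\sqrt{r(g)}>0,$$
including at $\vartheta=0$. This proves smoothness.

For $x>0$ we obtain
$$g'=\frac2{r'(g)\sqrt{r(f)/r(g)}-v\,r'(f)}>0,\qquad vf'<0.\tag{6.5}$$
Moreover $g(0)=0$, except when $t<0$ and $\alpha<\beta$. In that case $g(0)>0$ and $f=O(x^2)$.

If $\lambda>g(0)$, define $x_0$ by $g(x_0)=\lambda$. Otherwise put $x_0=0$. Let $u_n^*(t)$ be the value of $f$ (for odd $n$) or $g$ (for even $n$) at the point of $[x_0,x_1]$ nearest to $x$.

**Proposition 6.** *The solution of (6.1), (6.2) exists for all $t$.*

*1) As $t\to-\infty$, the sum $\sum_{n\ge1}|u_n-u_n^*|^2$ stays bounded, and for every $\epsilon>0$*
$$\sum_{x_0+\epsilon\le x\le x_1-\epsilon}|u_n-u_n^*|^2\to0.$$

*2) Let $r$ be concave, $\alpha>\beta$ and*
$$\Gamma:=\frac{2r(\alpha)/\alpha}{r'(\beta)\sqrt{r(\alpha)/r(\beta)}-r'(\alpha)}<1.$$
*Then for every $L>0$, as $t\to+\infty$,*
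$$\frac1t\sum_{1\le n\le Lt}|u_n-u_n^*|=O\bigl(t^{(\Gamma-1)/2}\bigr).$$

*Proof.* **The entropy identity.** Let $\tau=|t|$ and $w(u)=\int_1^uds/r(s)$. Then
$$\partial_\tau w(u_n)=v(u_{n+1}-u_{n-1}).$$
Let $\bar u_n(\tau)$ be a bounded comparison sequence, positive for $n\ge1$. Define
$$d_n=u_n-\bar u_n,\qquad R_n=\partial_\tau w(\bar u_n)-v(\bar u_{n+1}-\bar u_{n-1}),$$
$$\eta_n=\int_{\bar u_n}^{u_n}\frac{s-\bar u_n}{r(s)}\,ds,\qquad\pi_n=\int_{\bar u_n}^{u_n}\frac{r(s)-r(\bar u_n)}{r(s)}\,ds,\qquad H=\sum_{n\ge1}\eta_n.$$
Differentiation gives
$$\partial_\tau\eta_n=v(d_nd_{n+1}-d_{n-1}d_n)-d_nR_n+\pi_n\,\partial_\tau w(\bar u_n).\tag{6.6}$$
Since $0<r'\le C$, we have $0\le\pi_n\le C\eta_n$ and $d_n^2\le C(1+|d_n|)\eta_n$. Consequently,
$$|d_n|\le C(\sqrt{\eta_n}+\eta_n),\qquad\|d\|_{\ell^2}\le C(1+H).\tag{6.7}$$

**Existence.** Take $\bar u=(\beta,\alpha,\beta,\dots)$, starting at $n=0$. The lattice is a locally Lipschitz equation for $w(u_n)-w(\bar u_n)$ in $\ell^2$. By (6.6),
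$$|\partial_\tau H|=|d_0d_1|\le C(1+H),$$
so $H$ is bounded on finite time intervals. As $r(s)\le Cs$, a bound on $H$ confines all $u_n$, $n\ge1$, to a compact subset of $(0,\infty)$ and bounds the $\ell^2$ norm. The solution is therefore global.

**The comparison sequence.** We smooth the corners of $u^*$ on the scale $\delta=\tau^{-2/3}$. Take a smooth convex function $\chi$ with $\chi(s)=\max(s,0)$ for $|s|\ge1$. For large $\tau$ set
$$\zeta=x-\delta\chi\Bigl(\frac{x-x_1}\delta\Bigr)+\delta\chi\Bigl(\frac{x_0-x}\delta\Bigr),$$
omitting the last term if $x_0=0$. Then $x_0\le\zeta\le x_1$ and $0\le\zeta_x\le1$. Let $\bar u_n=f(\zeta)$ for odd $n$ and $\bar u_n=g(\zeta)$ for even $n$. This sequence differs from $u^*$ only in the corner layers, which contain $O(\tau^{1/3})$ sites. There the difference is $O(\delta)$.

In the layers, $\partial_\tau\zeta=-x\zeta_x/\tau+O(\delta/\tau)$ at fixed $n$, and $x/\zeta=1+O(\delta)$. Thus (6.3) gives
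$$\partial_\tau w(\bar u_n)=\frac{v\zeta_x}\tau\begin{cases}g'(\zeta),&n\text{ odd},\\f'(\zeta),&n\text{ even},\end{cases}\tag{6.8}$$
exactly outside the layers, and with an error $O(\tau^{-5/3})$ inside them.

By Taylor's formula, $v(\bar u_{n+1}-\bar u_{n-1})$ also equals the right side of (6.8). The error is $O(\tau^{-3}\delta^{-2})=O(\tau^{-5/3})$ in and next to the layers. It is $O(\tau^{-3})$ at the other $O(\tau)$ sites of the fan, and zero elsewhere. Therefore
$$\|R\|_{\ell^2}=O(\tau^{-3/2}).\tag{6.9}$$

Summation of (6.6) leaves the boundary term $-vd_0d_1$. It vanishes if $\lambda\ge g(0)$. If $\lambda<g(0)$, then $v=-1$, $d_0<0$ and $d_1\ge-\bar u_1$. In this case the term is at most $C\bar u_1=O(\tau^{-2})$.

**Proof of 1).** Let $I=[x_0+\epsilon/2,\,x_1-\epsilon/2]$. By (6.5), the right side of (6.8) is non-positive for all $n$, and it is at most $-\kappa/\tau$ for $x\in I$. Relations (6.6)–(6.9) give
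$$\partial_\tau H\le C\tau^{-3/2}(1+H)-\frac\kappa\tau\sum_{x\in I}\pi_n.$$
Hence $H$ is bounded. By (6.7), so are $\|d\|_{\ell^2}$ and $\sup_nu_n$. This proves the first assertion.

On the bounded range of the solution we have $r'\ge\kappa$. So $\pi_n\ge\kappa\eta_n$, and also $d_n^2\le C\eta_n$. Integrating the inequality for $H$, we find
$$\int^\infty\frac{d\tau}\tau\sum_{x\in I}\eta_n<\infty.\tag{6.10}$$

Let $\varphi\ge0$ be a smooth function supported in the interior of $I$ and equal to 1 on $[x_0+\epsilon,x_1-\epsilon]$. Put $H_\varphi=\sum\varphi(x)\eta_n$. Both $\partial_\tau\varphi$ and the increment of $\varphi$ between neighboring sites are $O(1/\tau)$. Summation by parts in (6.6) therefore gives
$$|\partial_\tau H_\varphi|\le\frac C\tau\sum_{x\in I}\eta_n+C\tau^{-3/2}.$$
By (6.10) the right side is integrable, so $H_\varphi$ has a limit. By (6.10) again, $H_\varphi/\tau$ is integrable, so the limit is zero. This proves the second assertion.

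**Proof of 2).** Now the right side of (6.8) is non-positive for even $n$, and at most $g'(\zeta)/t$ for odd $n$. Concavity gives $\pi_n\le\eta_n\,r(\bar u_n)/\bar u_n$. By (6.5) and concavity, both $g'$ and $r(f)/f$ are non-decreasing in $x$. Their product at $x_1$ equals $\Gamma$. Hence
$$\dot H\le\frac\Gamma tH+Ct^{-3/2}(1+H),$$
and $H=O(t^\Gamma)$. Finally, (6.7) gives $\sum_{n\le Lt}|d_n|\le C(\sqrt{tH}+H)$. ∎

**Remark 2.** For $r(u)=u$, $\beta=1/\alpha$ and $t<0$, we get $x_0=\max(0,\lambda+2\sigma\sqrt{c\lambda})$. Part 1 thus establishes all the self-similar regimes with non-zero boundary value that were observed for $t<0$ in [1, Sect. 9].

**Remark 3.** For $r=\tanh u$ we have
$$\Theta(u)=\operatorname{artanh}\sqrt{\tanh u}+\arctan\sqrt{\tanh u}.$$
In the example $\alpha=2$, $\beta=1/2$ of [1, Sect. 10], the exponent is $\Gamma\approx0.905$, so both parts apply. The limiting values $3.417$ and $0.698$ found there numerically are the roots of $\Theta(u)=\Theta(2)\pm\Theta(1/2)$.

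## 7. Perturbed initial data for the Volterra lattice

We now prove Proposition 2. For $r(u)=u$, $\beta=1/\alpha$ and $t<0$, equations (6.4) give the functions $f_0,g_0$ of (2.2). Global existence and the case $t\to-\infty$ are therefore contained in Proposition 6. For $t\to+\infty$, the Toda lattice allows us to reverse time, so that no condition on $\Gamma$ is needed.

**The Toda variables.** Let $(a,b)$ be any solution of (5.2) with $b_k(0)>0$ for $k\ge1$, whose data differ from $(\alpha+\alpha^{-1},1)$ by an element of $\ell^2$. For a large constant $\tilde\alpha$, define another solution by
$$\tilde a_k(t)=\tilde\alpha+\tilde\alpha^{-1}+\alpha+\alpha^{-1}-a_k(-t),\qquad\tilde b_k(t)=b_k(-t).$$
Consider the set of sequences with $0\le s_k\le1$ and $s-\tilde\alpha^{-1}\in\ell^2$. For large $\tilde\alpha$, the map
$$s_k\mapsto\frac{\tilde b_k(0)}{\tilde a_{k+1}(0)-s_{k+1}}$$
sends this set into itself and is a contraction in the $\ell^2$ metric. Its fixed point defines positive data
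$$\tilde u_{2k}(0)=s_k,\qquad\tilde u_{2k-1}(0)=\tilde a_k(0)-s_k.$$
They satisfy the hypothesis of Proposition 2 with parameter $\tilde\alpha$. By uniqueness, the corresponding solution $\tilde u$ of (1.1) has the image $(\tilde a,\tilde b)$ under (5.1).

Apply part 1 of Proposition 6 to $\tilde u$. It shows that $a_k(t)$ is bounded uniformly in $k$ and $t\ge0$. It also shows that, as $t\to+\infty$,
$$a_k-(4c-2x)\to0,\qquad b_k-x^2\to0,\qquad x=k/t,\tag{7.1}$$
in the $\ell^2$ norm over any sector $\epsilon\le x\le1-\epsilon$.

**Return to VL.** We use (7.1) for two images of $u$. The first is (5.1). The second is
$$a_k=u_{2k-2}+u_{2k-1},\qquad b_k=u_{2k-1}u_{2k},$$
which also solves (5.2). A shift of $x$ by $O(1/t)$ costs $O(t^{-1/2})$ in $\ell^2$. So, for both parities of $n$,
$$u_n+u_{n+1}-(f_0+g_0)\to0,\qquad u_nu_{n+1}-f_0g_0\to0$$
in the same norm.

In the sector, $f_0-g_0=4\sqrt{c(c-x)}$ is bounded away from zero. Hence $\max(u_n,u_{n+1})-f_0$ and $\min(u_n,u_{n+1})-g_0$ tend to zero in $\ell^2$. For large $t$ the two branches therefore alternate in $n$ throughout the sector. By continuity, the parity that carries $f_0$ does not change with $t$.

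It remains to show that this parity is odd, and we may assume that $\epsilon$ is small. By (1.1) and the boundedness of $u$,
$$\int_0^tu_{2k}\,dt=\sum_{j=1}^k\log\frac{u_{2j-1}(t)}{u_{2j-1}(0)}\le Ck,$$
where $C$ does not depend on $\epsilon$. Suppose that the even sites carry the branch $f_0\ge c\ge1$. Then for large $k$ we have $u_{2k}\ge1/2$ on the interval $2k\le t\le k/\epsilon$. This gives $1/(2\epsilon)-1\le C$, which is false for small $\epsilon$. Proposition 2 is proved. ∎

**Remark 4.** Some questions remain open. For non-integrable lattices and $t\to+\infty$, our argument does not cover $\Gamma\ge1$, the case $\alpha=\beta$, or the kink case $\alpha<\beta$. It also does not cover shock regimes or non-monotone functions such as $r=u(1-u)$.
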